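\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\GM}{{\rm GM}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\ITP}{{\rm ITP}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\rest}{{\restriction}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title[Guessing models at $\aleph_{\omega+1}$]{Martin's Maximum and Indestructible Guessing Models at $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, relative to infinitely many supercompact cardinals, that Martin's Maximum is consistent with the tree property, and even the super tree property, at $\aleph_{\omega+1}$. What holds in our model is the guessing model principle $\GM(\aleph_{\omega+1},\aleph_{\omega+1})$, and it continues to hold after any $\omega_1$-preserving forcing of size less than $\aleph_\omega$. The degree of guessing cannot be improved: we show in ZFC, with no assumption on cardinal arithmetic, that $\GM(\mu^+,\gamma)$ fails whenever $\mu$ is singular and $\gamma<\mu$.
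\end{abstract}

\maketitle

\section{Introduction}

Strong forcing axioms make small cardinals behave in many ways like large ones. The Proper Forcing Axiom implies the tree property at $\omega_2$ \cite{Baumgartner}, and Viale and Wei\ss~\cite{VW,Weiss} derived this, together with the super tree property $\ITP(\omega_2)$, from the existence of guessing models of size $\omega_1$. Martin's Maximum ($\MM$) also has an effect at $\aleph_{\omega+1}$. It refutes weak square at $\aleph_\omega$, so there are no special $\aleph_{\omega+1}$-Aronszajn trees, see \cite{CM}. This raises the question of whether $\MM$ is compatible with the full tree property at $\aleph_{\omega+1}$, and with guessing models of size $\aleph_\omega$.

The tree property at $\aleph_{\omega+1}$ was shown consistent by Magidor and Shelah \cite{MS}. Sinapova \cite{Sinapova} reduced their hypothesis to infinitely many supercompact cardinals, and Neeman \cite{Neeman} added the tree property at every $\aleph_n$ with $2\leq n<\omega$. Fontanella \cite{Fontanella} obtained the strong tree property at $\aleph_{\omega+1}$, and Hachtman and Sinapova \cite{HS} obtained $\ITP(\aleph_{\omega+1})$. They also studied the slender tree properties, which correspond to guessing models, and showed that the weakest of them holds at the successor of a limit of $\omega$ supercompact cardinals, while the stronger ones fail there. The arguments at $\aleph_{\omega+1}$ depend on the particular forcing used to collapse the first large cardinal, so one cannot simply substitute the iteration for $\MM$. Indeed, Hayut and Magidor \cite{HM} showed that small forcing can destroy the tree property at $\aleph_{\omega+1}$. In the other direction, they made it indestructible under $\sigma$-closed forcing of size less than $\aleph_\omega$, and they made the tree property at $\aleph_{\omega^2+1}$ indestructible under all forcing of size less than $\aleph_{\omega^2}$.

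In this paper we construct a model with a supercompact cardinal $\kappa$ in which, for $\mu=\kappa^{+\omega}$, the principle $\GM(\mu^+,\mu^+)$ holds and is indestructible under all $\omega_1$-preserving forcing of size less than $\mu$. It follows that $\MM$ is consistent with $\GM(\aleph_{\omega+1},\aleph_{\omega+1})$, and hence with $\ITP(\aleph_{\omega+1})$. We know of no model in the literature which combines $\MM$ with even the ordinary tree property at $\aleph_{\omega+1}$.

The idea of protecting a guessing model by specializing a tree is due to Viale and Wei\ss~\cite{VW} and to Cox and Krueger \cite{CK}, and goes back to Baumgartner. It does not apply directly here. Our models have size $\mu$ and acquire new elements in each generic extension, so there is no fixed tree of size $\omega_1$ to specialize. We use instead a graph whose vertices are small sets of possible names, transported below $\kappa$ by a Magidor embedding. A failure of guessing in a small extension produces an uncountable clique in this graph, and we show that a c.c.c.\ forcing makes the graph countably chromatic.

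In \S2 we collect the background and describe the ground model. In \S3 we state the main theorem, draw its consequences, and prove the ZFC restriction. The combinatorial principle on which the construction rests is established in \S4. In \S5 we define the graph and the forcing that colors it, and \S6 contains the proof of the main theorem.

\section{Preliminaries}

A forcing is $\nu$-closed if decreasing sequences of length less than $\nu$ have lower bounds. If $F$ is a set of functions, we write $F\rest a$ for $\{f\rest a:f\in F\}$.

\subsection*{Guessing models}

\begin{definition}[\cite{Viale,VW}]
Let $M\prec H_\theta$ and let $\gamma$ be an infinite cardinal. Suppose $x\subseteq Z$ for some $Z\in M$. We say that $x$ is \emph{$\gamma$-approximated} in $M$ if $x\cap a\in M$ for every $a\in M$ of size less than $\gamma$, and that $x$ is \emph{guessed} in $M$ if $x\cap M=y\cap M$ for some $y\in M$. The model $M$ is \emph{$\gamma$-guessing} if every such $x$ which is $\gamma$-approximated in $M$ is guessed in $M$.
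\end{definition}

The principle $\GM(\nu,\gamma)$ says that, for all sufficiently large regular $\theta$, the $\gamma$-guessing models $M\prec H_\theta$ form a stationary subset of $\mathcal P_\nu(H_\theta)$. If $M$ is $\gamma$-guessing and $H_{\theta'}\in M$, then $M\cap H_{\theta'}$ is $\gamma$-guessing. It is therefore enough to verify the principle for arbitrarily large $\theta$.

\subsection*{The ground model}

Suppose that $\langle\kappa_n:n<\omega\rangle$ is an increasing sequence of supercompact cardinals, and put $\kappa=\kappa_0$ and $\mu=\sup_n\kappa_n$. By Laver \cite{Laver}, we may assume that the supercompactness of $\kappa$ is indestructible under $\kappa$-directed closed forcing. Force with the full support iteration of the collapses ${\rm Col}(\kappa_n,{<}\kappa_{n+1})$, and call the extension $V_1$. This is the model used by Magidor in \cite{Magidor82}, except that nothing below $\kappa$ has been collapsed. The following properties are standard.

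\begin{proposition}\label{ground}
In $V_1$, the cardinal $\kappa$ is supercompact, $\kappa_n=\kappa^{+n}$ for all $n$, and $\mu$ is a strong limit. Moreover, for every $n$ and every cardinal $\chi$, some $\kappa_n$-closed forcing adds an elementary embedding $i:V_1\to N$ into a transitive class, with critical point $\kappa_{n+1}$, such that $i(\kappa_{n+1})>\chi$ and $i[\chi]\in N$.
\end{proposition}

\begin{proof}
We recall the argument for the last assertion; the facts about lifting embeddings can be found in \cite{Cummings}. We may assume that $\chi$ exceeds the size of the iteration. Work in the extension by the first $n$ collapses, where $\kappa_{n+1}$ is still supercompact, and let $j$ witness its $\chi$-supercompactness. The rest of the iteration is $\mathbb Q*\dot{\mathbb R}$, where $\mathbb Q={\rm Col}(\kappa_n,{<}\kappa_{n+1})$ and $\dot{\mathbb R}$ is forced to be $\kappa_{n+1}$-directed closed. The collapse $j(\mathbb Q)$ absorbs $\mathbb Q*\dot{\mathbb R}$ over $\mathbb Q$ with a $\kappa_n$-closed quotient. After forcing with this quotient, we can lift $j$ through $\mathbb Q$. The pointwise image of the $\mathbb R$-generic filter then belongs to the target model and has a lower bound in $j(\mathbb R)$. Forcing below this bound completes the lifting. The last forcing is also $\kappa_n$-closed, since the target model contains all sequences of its elements of length less than $\kappa_n$.
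\end{proof}

\subsection*{Magidor embeddings}

Work in $V_1$, and let $\theta>\mu^+$ be regular. By a \emph{Magidor embedding for $\theta$} we mean an elementary embedding
\[
\pi:V_{\bar\theta+\omega}\to V_{\theta+\omega}
\]
such that $\bar\theta<\kappa$, $\pi(\bar\theta)=\theta$, and $\pi$ sends its critical point to $\kappa$. By Magidor's characterization of supercompactness \cite{Magidor71}, every element of $V_{\theta+\omega}$ is in the range of such an embedding. Since $\mu=\kappa^{+\omega}$, there is $\bar\mu$ with $\pi(\bar\mu)=\mu$, and $\bar\mu$ is a strong limit cardinal. We call $(\bar\mu,\bar\theta)$ the \emph{type} of $\pi$, and we let
\[
M_\pi=\bigcup\{a\in\ran(\pi):a\subseteq H_\theta\text{ and }|a|\leq\mu\}.
\]
Thus $|M_\pi|=\mu$ and $H_\mu\cup\{\mu\}\subseteq M_\pi$. As $\mu$ has countable cofinality, every element of $M_\pi$ belongs to a set in $\ran(\pi)$ of size less than $\mu$.

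\begin{lemma}\label{type}
There is a pair $(\bar\mu,\bar\theta)$ such that, for arbitrarily large regular $\theta$, the set
\[
\mathcal S_\theta=\{M_\pi\prec H_\theta:\pi\text{ is a Magidor embedding for $\theta$ of type }(\bar\mu,\bar\theta)\}
\]
is stationary in $\mathcal P_{\mu^+}(H_\theta)$.
\end{lemma}

\begin{proof}
Fix $\theta$ and a club $\mathcal C\subseteq\mathcal P_{\mu^+}(H_\theta)$. If $\mathcal C\in\ran(\pi)$, then $M_\pi$ is the union of the directed family $\mathcal C\cap\ran(\pi)$, which has size less than $\kappa$. Hence $M_\pi\in\mathcal C$. So the models $M_\pi$ form a stationary set. There are only $\kappa$ types, and therefore a single type accounts for a stationary subset. Finally, some type does so for a proper class of $\theta$.
\end{proof}

\subsection*{Characteristic functions}

We need two theorems of Shelah, and we use them only in Theorem \ref{optimal}. Let $\sigma$ be a regular uncountable cardinal and let $\chi$ be large. A model $N\prec H_\chi$ is \emph{$\sigma$-presentable} if $|N|=\sigma$, $\sigma+1\subseteq N$, and $N$ is the union of a continuous elementary chain $\langle N_\xi:\xi<\sigma\rangle$ with $N_\xi\in N_{\xi+1}$. We write ${\rm Ch}_N(\nu)=\sup(N\cap\nu)$.

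\begin{theorem}[Shelah, see {\cite[\S\S4--5]{AM}}]\label{pcf}
Let $A$ be a nonempty set of regular cardinals with $|A|<\sigma<\min(A)$.
\begin{enumerate}
\item The cofinality of $\prod A$ under the pointwise order is $\max\pcf(A)$.
\item For each $\lambda\in\pcf(A)$ there is a sequence $\langle f^\lambda_\alpha:\alpha<\lambda\rangle$ in $\prod A$ which is universal for $\lambda$ and minimally obedient at cofinality $\sigma$. If a $\sigma$-presentable model $N$ contains $A$ and such a system of sequences, then ${\rm Ch}_N\rest A$ is the pointwise maximum of finitely many of the functions $f^\lambda_\alpha$.
\end{enumerate}
\end{theorem}

\section{The main theorems}

\begin{theorem}[Main Theorem]\label{main}
Suppose there are infinitely many supercompact cardinals. Then there is a generic extension $V^*$ with a supercompact cardinal $\kappa$ such that $\mu=\kappa^{+\omega}$ is a strong limit, and $\GM(\mu^+,\mu^+)$ holds in $V^*$ and in every extension of $V^*$ by an $\omega_1$-preserving forcing of size less than $\mu$.
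\end{theorem}

We recall from \cite{Weiss} the super tree property at $\mu^+$. A sequence $\langle d_a:a\in\mathcal P_{\mu^+}(\chi)\rangle$ with $d_a\subseteq a$ is a \emph{thin list} if $\{d_a\cap c:c\subseteq a\}$ has size at most $\mu$ for club many $c$. The principle $\ITP(\mu^+)$ says that, for every $\chi\geq\mu^+$ and every thin list, there is $d\subseteq\chi$ such that $d_a=d\cap a$ for stationarily many $a$. It implies the tree property at $\mu^+$. The next observation is essentially in \cite{VW}.

\begin{proposition}\label{itp}
$\GM(\mu^+,\mu^+)$ implies $\ITP(\mu^+)$.
\end{proposition}

\begin{proof}
Fix a thin list, and let $M\supseteq\mu+1$ be a $\mu^+$-guessing model of size $\mu$ containing it. If $b\in M$ has size at most $\mu$, there is $c\in M\cap\mathcal P_{\mu^+}(\chi)$ which includes $b\cap\chi$ and for which $\{d_a\cap c:c\subseteq a\}$ has size at most $\mu$. Both $c$ and this family are subsets of $M$, so $d_{M\cap\chi}\cap b\in M$. Hence $d_{M\cap\chi}=d\cap M$ for some $d\in M$, and we may take $d\subseteq\chi$. By pressing down, one $d$ works for stationarily many $M$.
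\end{proof}

\begin{corollary}\label{mm}
If the existence of infinitely many supercompact cardinals is consistent, then so is the conjunction of the following statements.
\begin{enumerate}
\item $\MM$ holds and $\aleph_\omega$ is a strong limit.
\item $\GM(\aleph_{\omega+1},\aleph_{\omega+1})$ holds. In particular, $\aleph_{\omega+1}$ has the super tree property and the tree property.
\item Clause {\rm(2)} remains true after any $\omega_1$-preserving forcing of size less than $\aleph_\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Force over $V^*$ with the iteration of Foreman, Magidor and Shelah \cite{FMS}. It has size $\kappa$, preserves $\omega_1$, and forces $\MM$ and $\kappa=\omega_2$. Thus $\mu$ becomes $\aleph_\omega$ and remains a strong limit. If we follow it by a forcing as in (3), the composition is again equivalent to an $\omega_1$-preserving forcing of size less than $\mu$. Now apply Theorem \ref{main} and Proposition \ref{itp}.
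\end{proof}

Our second theorem shows that no better degree of guessing is possible. As mentioned in the introduction, a restriction of this kind appears in \cite{HS}. The point here is that it cannot be avoided by making the continuum large. In particular, the principle $\GM(\nu,\omega_1)$ of Viale and Wei\ss\ never holds at the successor $\nu$ of a singular cardinal.

\begin{theorem}\label{optimal}
Let $\mu$ be any singular cardinal, let $\gamma<\mu$ be an infinite cardinal, and let $\theta>2^\mu$ be regular. If $M\prec H_\theta$, $|M|=\mu$ and $\mu+1\subseteq M$, then $M$ is not $\gamma$-guessing. Consequently, $\GM(\mu^+,\gamma)$ fails.
\end{theorem}

\begin{proof}
Let $\sigma=\max(\gamma,\cof(\mu))^+$. Consider the sets $B$ of regular cardinals in the interval $(\sigma,\mu)$ such that $|B|\leq\cof(\mu)$ and $\max\pcf(B)>\mu$. The last requirement is met whenever $B$ is cofinal in $\mu$, so such sets exist. Choose one, $B\in M$, with $\sup\{\nu+1:\nu\in B\}$ as small as possible. Then $B$ has no largest element. Moreover, since $\mu$ is singular, $\max\pcf(B\cap\nu)<\mu$ for every $\nu\in B$ above $\min(B)$.

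Choose in $M$ a function assigning to each such $\nu$ a system of sequences for $B\cap\nu$ as in Theorem \ref{pcf}(2). All the functions in these systems belong to $M$, because they are indexed by ordinals below $\mu$. By Theorem \ref{pcf}(1), there is $g\in\prod B$ which is not pointwise below any member of $M\cap\prod B$. Take a $\sigma$-presentable $N$ containing $B$, $g$ and the chosen assignment, and let $f={\rm Ch}_N\rest B$. Then $g<f\in\prod B$, and $f\rest\nu\in M$ for every $\nu\in B$. Put
\[
x=\{f\rest\nu:\nu\in B\}\quad\text{and}\quad Z=\bigcup_{\nu\in B}\prod(B\cap\nu),
\]
so that $x\subseteq Z\in M$ and $x\subseteq M$.

Suppose $a\in M$ has size less than $\gamma$. Define $h\in M\cap\prod B$ by
\[
h(\nu)=\sup\{t(\nu):t\in a\cap Z\text{ and }\nu\in\dom(t)\}.
\]
There is $\nu\in B$ with $f(\nu)>h(\nu)$. No member of $x\cap a$ has $\nu$ in its domain, so $x\cap a$ is definable from $a$, $B$ and $f\rest\nu$. This shows that $x$ is $\gamma$-approximated in $M$.

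Suppose that $y\in M$ and $y\cap M=x$. Since $|x|<\mu$ and $\mu+1\subseteq M$, we have $|y|<\mu$, and so $y=x$. But then $f=\bigcup x\in M$, contrary to the choice of $g$.
\end{proof}

\section{Free pairs}

Let $\mu<\theta$ be uncountable cardinals. We let $\Omega$ be the set of all functions from $\theta$ to $\mu$, and we put
\[
\Lambda=[\theta]^{\leq\mu}\times[\Omega]^{\leq\mu},
\]
ordered by inclusion in both coordinates. Any $\mu$ elements of $\Lambda$ have an upper bound. We say that $C\subseteq\Omega$ is \emph{determined by} $b\subseteq\theta$ if the truth of $f\in C$ depends only on $f\rest b$.

\begin{definition}
Let $\lambda<\mu$ be an infinite cardinal. A \emph{$\lambda$-triple} is a triple $w=(u,C,T)$ in which
\begin{enumerate}
\item $u$ is a one-to-one $\lambda$-sequence of partial functions from $\theta$ to $\mu$,
\item $C\subseteq\Omega$ is determined by a set of size at most $\mu$, and
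\item $T\subseteq\Omega$ has size at most $\lambda$.
\end{enumerate}
For $s=(a,Y)\in\Lambda$, we say that $w$ is \emph{$s$-thin} if $|C\rest a|\leq\lambda$ and $C\cap Y=\varnothing$. If $w'=(u',C',T')$ is another $\lambda$-triple, then the ordered pair $(w,w')$ is \emph{free} if $C\cap T'=\varnothing$, and $u(\zeta)=u'(\zeta')$ holds only when $\zeta=\zeta'$.
\end{definition}

Observe that an $s$-thin triple is $s'$-thin for every $s'\leq s$.

\begin{definition}
We let ${\rm F}(\mu,\theta)$ be the following statement. For every infinite cardinal $\lambda<\mu$ and every set $\mathcal A$ of $\lambda$-triples, there are $\mathcal A'\in[\mathcal A]^{\leq\mu}$ and $s\in\Lambda$ such that, for each $s$-thin $w'\in\mathcal A$, there is $w\in\mathcal A'$ for which $(w,w')$ is free.
\end{definition}

The splitting argument at the end of the next proof is modelled on the preservation lemmas for branches through systems of Sinapova \cite{Sinapova} and Neeman \cite{Neeman}.

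\begin{proposition}\label{free}
In $V_1$, with $\mu=\kappa^{+\omega}$, the principle ${\rm F}(\mu,\theta)$ holds for every cardinal $\theta>\mu$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ and $\mathcal A$ form a counterexample. Choose $n$ with $\kappa_n>\lambda^+$. Let $\mathbb P$ be a $\kappa_n$-closed forcing adding an embedding $i:V_1\to N$ as in Proposition \ref{ground}, for some $\chi\geq|\mathcal A|+|\Lambda|$. We argue first in a $\mathbb P$-generic extension.

The sets $i[\mathcal A]$ and $i[\Lambda]$ belong to $N$ and have size less than $i(\mu)$ there. In particular, $i[\Lambda]$ is bounded in $i(\Lambda)$. By elementarity, there is $w^*=(u^*,C^*,T^*)\in i(\mathcal A)$ such that, in $N$,
\begin{itemize}
\item $w^*$ is $i(s)$-thin for every $s\in\Lambda$, and
\item $(i(w),w^*)$ is not free for any $w\in\mathcal A$.
\end{itemize}
Let $e=\{(\zeta,v):u^*(\zeta)=i(v)\}$. This is a partial function from $\lambda$ to $V_1$, so $e\in V_1$ by the closure of $\mathbb P$. Also $i(e)\subseteq u^*$. Let $\mathcal A_e$ be the set of $(u,C,T)\in\mathcal A$ with $e\subseteq u$. Since $w^*\in i(\mathcal A_e)$, elementarity gives
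\begin{equation}\label{eq-thin}
\text{for every $s\in\Lambda$, some member of $\mathcal A_e$ is $s$-thin.}
\end{equation}
Let $w=(u,C,T)\in\mathcal A_e$. If $i(u)(\zeta)=u^*(\zeta')$, then $u(\zeta)=e(\zeta')=u(\zeta')$, and so $\zeta=\zeta'$. As $(i(w),w^*)$ is not free, we conclude that
\begin{equation}\label{eq-meet}
i(C)\cap T^*\neq\varnothing\quad\text{for every }(u,C,T)\in\mathcal A_e.
\end{equation}

Write $T^*=\{t_\eta:\eta<\lambda\}$. Call $\eta$ \emph{lost} if $t_\eta\rest i(b)\notin\ran(i)$ for some $b\in([\theta]^{\leq\mu})^{V_1}$, and in that case choose such a set $b_\eta$. If $\eta$ is not lost, there is a unique $f_\eta:\theta\to\mu$ such that, for every $b\in([\theta]^{\leq\mu})^{V_1}$,
\[
f_\eta\rest b\in V_1\quad\text{and}\quad i(f_\eta\rest b)=t_\eta\rest i(b).
\]
We then call $\eta$ \emph{old} if $f_\eta\in V_1$, and \emph{new} otherwise.

Return to $V_1$ and fix names for these objects. By closure, there is $r\in\mathbb P$ which decides $e$, the division of $\lambda$ into the three classes, the set $b_\eta$ for each lost $\eta$, and the function $f_\eta$ for each old $\eta$. Let $Y=\{f_\eta:\eta\text{ is old}\}$.

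If $\eta$ is new, no extension of $r$ decides all the values of $\dot f_\eta$. Hence any two extensions of $r$ can be strengthened to force different values on $\dot f_\eta(z)$ for some $z<\theta$. Start with $\lambda^+$ copies of $r$, and do this for every pair of copies and every new $\eta$, taking lower bounds at limit stages and at the end. Since $\lambda^+<\kappa_n$, we obtain conditions $r_\alpha\leq r$, for $\alpha<\lambda^+$, and a set $a\in[\theta]^{\leq\mu}$ such that, whenever $\alpha\neq\beta$ and $\eta$ is new, $r_\alpha$ and $r_\beta$ force different values on $\dot f_\eta$ at some point of $a$. Enlarge $a$ so that it includes $b_\eta$ for each lost $\eta$.

By \eqref{eq-thin}, there is an $(a,Y)$-thin triple $(u,C,T)\in\mathcal A_e$. We claim that $r$ forces the following: if $t_\eta\in i(C)$, then $\eta$ is new and $f_\eta\rest a\in C\rest a$. Indeed, as $|C\rest a|\leq\lambda$, we have
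\[
t_\eta\rest i(a)\in i(C\rest a)=i[C\rest a].
\]
By the choice of $a$, it follows that $\eta$ is not lost, and that $f_\eta\rest a\in C\rest a$. Let $b\in[\theta]^{\leq\mu}$ determine $C$. If $\eta$ were old, then $i(f_\eta)$ would agree with $t_\eta$ on $i(b)$, and so $f_\eta$ would belong to $C\cap Y$, which is empty. This proves the claim.

By \eqref{eq-meet}, for every $\alpha<\lambda^+$ there are a new $\eta_\alpha$ and $y_\alpha\in C\rest a$ such that some extension of $r_\alpha$ forces $\dot f_{\eta_\alpha}\rest a=y_\alpha$. There are only $\lambda$ possible pairs $(\eta_\alpha,y_\alpha)$, so two of them coincide. This contradicts the choice of the conditions $r_\alpha$.
\end{proof}

\section{The forcing}

Fix the pair $(\bar\mu,\bar\theta)$ given by Lemma \ref{type}. The principle ${\rm F}(\mu,\theta)$ is expressed correctly in $V_{\theta+\omega}$, and likewise ${\rm F}(\bar\mu,\bar\theta)$ in $V_{\bar\theta+\omega}$. By Proposition \ref{free} and the existence of a Magidor embedding of this type, ${\rm F}(\bar\mu,\bar\theta)$ holds in $V_1$. For the rest of the paper, $\bar\Omega$, $\bar\Lambda$, triples, thinness and freeness refer to the pair $(\bar\mu,\bar\theta)$ and are computed in $V_1$.

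\subsection*{The collapse}

As in Magidor and Shelah \cite{MS}, the successor of a reflection of $\mu$ is going to become $\omega_1$. Let $\mathbb A={\rm Col}(\omega,\bar\mu)$, and let $\dot{\mathbb C}$ be an $\mathbb A$-name for the $\sigma$-closed collapse of $\bar\Lambda$ to $\omega_1$. Let $V_2$ be a generic extension of $V_1$ by $\mathbb A*\dot{\mathbb C}$. Then $\omega_1^{V_2}=(\bar\mu^+)^{V_1}$. Every countable subset of $\bar\Lambda$ in $V_2$ is added by $\mathbb A$, so it is covered by a set of size $\bar\mu$ in $V_1$, and is therefore bounded in $\bar\Lambda$. We can thus fix in $V_2$ an increasing cofinal sequence
\[
\langle(a_\xi,Y_\xi):\xi<\omega_1\rangle
\]
in $\bar\Lambda$.

The next proof mixes names for closed conditions along antichains of the first forcing. This device comes from Mitchell's and Hamkins's proofs of the approximation property \cite{Mitchell,Hamkins}.

\begin{lemma}\label{mixing}
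Let $\lambda<\bar\mu$ be an infinite cardinal of $V_1$. Suppose that $\langle w_\alpha:\alpha<\omega_1\rangle\in V_2$ is a sequence of $\lambda$-triples such that, for every $s\in\bar\Lambda$, all but countably many $w_\alpha$ are $s$-thin. Then $(w_\alpha,w_\beta)$ is free for some $\alpha<\beta$.
\end{lemma}

\begin{proof}
Work in $V_1$, and suppose that $(r,\dot q_0)$ forces $\langle\dot w_\alpha:\alpha<\bar\mu^+\rangle$ to be a counterexample. List the extensions of $r$ in $\mathbb A$ as $\langle r_\epsilon:\epsilon<\bar\mu\rangle$. We define names $\dot q_\epsilon$, for $\epsilon\leq\bar\mu$, which $\mathbb A$ forces to be decreasing in $\dot{\mathbb C}$. At a limit stage we take a name for a lower bound. This is possible since $\bar\mu$ is countable after forcing with $\mathbb A$.

Given $\dot q_\epsilon$, let $\mathcal A_\epsilon$ be the set of $\lambda$-triples $w$ for which there are $\alpha<\bar\mu^+$ and $\dot q$ such that
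\[
\forces_{\mathbb A}\dot q\leq\dot q_\epsilon\quad\text{and}\quad(r_\epsilon,\dot q)\forces\dot w_\alpha=\check w.
\]
Choose witnesses $\alpha_{\epsilon,w}$ and $\dot q_{\epsilon,w}$ for each such $w$. Apply ${\rm F}(\bar\mu,\bar\theta)$ to $\mathcal A_\epsilon$ to get $\mathcal A'_\epsilon$ and $s_\epsilon$. Since $|\mathcal A'_\epsilon|\leq\bar\mu$, there are pairwise incompatible conditions $r_{\epsilon,w}\leq r_\epsilon$, for $w\in\mathcal A'_\epsilon$. Let $\dot q_{\epsilon+1}$ be a name which is equal to $\dot q_{\epsilon,w}$ if $r_{\epsilon,w}$ is in the generic filter, and to $\dot q_\epsilon$ if none of these conditions is.

Let $\alpha^*<\bar\mu^+$ bound the ordinals $\alpha_{\epsilon,w}$, for $\epsilon<\bar\mu$ and $w\in\mathcal A'_\epsilon$, and let $s\in\bar\Lambda$ bound all the $s_\epsilon$. There are $\beta>\alpha^*$, an $s$-thin triple $w'$, and a condition $(r_\epsilon,\dot q)\leq(r,\dot q_{\bar\mu})$ forcing $\dot w_\beta=\check w'$. Changing $\dot q$ outside $r_\epsilon$, we may assume that $\forces_{\mathbb A}\dot q\leq\dot q_{\bar\mu}$. Then $w'$ is an $s_\epsilon$-thin member of $\mathcal A_\epsilon$, so $(w,w')$ is free for some $w\in\mathcal A'_\epsilon$. The condition $(r_{\epsilon,w},\dot q)$ forces both $\dot w_{\alpha_{\epsilon,w}}=\check w$ and $\dot w_\beta=\check w'$, a contradiction.
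\end{proof}

\subsection*{The graph}

We now work in $V_2$.

\begin{definition}
The vertices of the graph $\Gamma$ are the pairs $(\delta,F)$ such that $0<\delta<\omega_1$, $F\in V_1$ is a set of functions from $a_\delta$ to $\bar\mu$, and $|F|^{V_1}<\bar\mu$. We call $\delta$ the \emph{level} of $(\delta,F)$. Vertices of the same level are not adjacent. If $\delta<\delta'$, then $(\delta,F)$ and $(\delta',F')$ are adjacent if and only if
\[
F\cap(F'\rest a_\delta)\nsubseteq Y_\xi\rest a_\delta\quad\text{for every }\xi<\delta.
\]
We let $\mathbb S$ be the set of finite partial functions from the vertices of $\Gamma$ to $\omega$ which give different values to adjacent vertices, ordered by reverse inclusion.
\end{definition}

The poset $\mathbb S$ is the analogue for $\Gamma$ of the specializing forcing of Baumgartner, Malitz and Reinhardt \cite{BMR}. Any vertex can be added to a condition with an unused color, so $\mathbb S$ forces that $\Gamma$ is countably chromatic.

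\begin{proposition}\label{ccc}
$\mathbb S$ has the countable chain condition in $V_2$.
\end{proposition}

\begin{proof}
Let $\langle p_\alpha:\alpha<\omega_1\rangle$ be a sequence of conditions. By passing to a subsequence and reindexing, we can find $k<\omega$, an infinite $V_1$-cardinal $\lambda<\bar\mu$, and one-to-one enumerations
\[
\dom(p_\alpha)=\{v_{\alpha,l}:l<k\},\qquad v_{\alpha,l}=(\delta_{\alpha,l},F_{\alpha,l}),
\]
with the following properties.
\begin{enumerate}
\item The color $p_\alpha(v_{\alpha,l})$ depends only on $l$, and $|F_{\alpha,l}|^{V_1}\leq\lambda$.
\item The domains form a $\Delta$-system, and the conditions agree on its root.
\item Each $l<k$ is either \emph{low} or \emph{high}. If $l$ is low, then $\delta_{\alpha,l}$ does not depend on $\alpha$, and we call it a low level. If $l$ is high, then $\delta_{\alpha,l}$ is above $\alpha$ and above all low levels.
\item If $l$ and $m$ are high and $\alpha<\beta$, then $\delta_{\alpha,l}<\delta_{\beta,m}$.
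\end{enumerate}
For each $\alpha$, choose in $V_1$ a one-to-one $\lambda$-sequence $u_\alpha$ of partial functions from $\bar\theta$ to $\bar\mu$ whose range includes $F_{\alpha,m}\rest a_\delta$ whenever $m<k$ and $\delta\leq\delta_{\alpha,m}$ is a low level. Since $\bar\mu$ is a strong limit in $V_1$, the set $\mathcal P(\lambda)^{V_1}$ is countable in $V_2$. Passing to a further subsequence, which preserves (1)--(4), we may assume that
\begin{enumerate}
\item[(5)] for all such $m$ and $\delta$, the set $\{\zeta<\lambda:u_\alpha(\zeta)\in F_{\alpha,m}\rest a_\delta\}$ does not depend on $\alpha$.
\end{enumerate}

Let
\[
C_\alpha=\bigcup_{l\text{ high}}\big\{f\in\bar\Omega:f\rest a_{\delta_{\alpha,l}}\in F_{\alpha,l}\setminus(Y_\alpha\rest a_{\delta_{\alpha,l}})\big\},
\]
and let $T_\alpha\subseteq\bar\Omega$ consist of the members of $\bigcup_{l<k}F_{\alpha,l}$, extended to $\bar\theta$ by the value $0$. These sets are defined from finitely many elements of $V_1$, and $w_\alpha=(u_\alpha,C_\alpha,T_\alpha)$ is a $\lambda$-triple. It is $(a_\alpha,Y_\alpha)$-thin by (3). Lemma \ref{mixing} therefore gives $\alpha<\beta$ such that $(w_\alpha,w_\beta)$ is free.

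We show that $p_\alpha\cup p_\beta$ is a condition. It is a function by (2). Suppose that $\{\sigma,\tau\}=\{\alpha,\beta\}$, that $v_{\sigma,l}$ and $v_{\tau,m}$ have the same color, and that $\delta=\delta_{\sigma,l}$ is less than $\delta_{\tau,m}$. We must check that these two vertices are not adjacent. Put
\[
I=F_{\sigma,l}\cap(F_{\tau,m}\rest a_\delta).
\]

\textbf{Case 1.} $l$ is low. By (3), we also have $\delta<\delta_{\sigma,m}$. By (1), the vertices $v_{\sigma,l}$ and $v_{\sigma,m}$ have the same color in $p_\sigma$, so there is $\xi<\delta$ such that
\[
F_{\sigma,l}\cap(F_{\sigma,m}\rest a_\delta)\subseteq Y_\xi\rest a_\delta.
\]
Let $y\in I$. Then $y=u_\sigma(\zeta)=u_\tau(\zeta')$ for some $\zeta,\zeta'<\lambda$, and $\zeta=\zeta'$ by freeness. By (5), $y\in F_{\sigma,m}\rest a_\delta$. Hence $I\subseteq Y_\xi\rest a_\delta$.

\textbf{Case 2.} $l$ is high. By (3) and (4), $m$ is high, $\sigma=\alpha$ and $\tau=\beta$. Every $y\in I$ belongs to $F_{\alpha,l}$ and is of the form $f\rest a_\delta$ for some $f\in T_\beta$. By freeness $f\notin C_\alpha$, so $y\in Y_\alpha\rest a_\delta$. Hence $I\subseteq Y_\alpha\rest a_\delta$, and $\alpha<\delta$.

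In both cases the vertices are not adjacent.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $V^*$ be a generic extension of $V_2$ by $\mathbb S$. The forcing $\mathbb A*\dot{\mathbb C}*\dot{\mathbb S}$ has size less than $\kappa$. Hence $\kappa$ is supercompact in $V^*$, and $\mu=\kappa^{+\omega}$ is a strong limit there. By Proposition \ref{ccc}, the models $V_2$ and $V^*$ have the same $\omega_1$.

Let $W$ be an extension of $V^*$ by an $\omega_1$-preserving forcing of size less than $\mu$, possibly trivial. Since $\Gamma$ is countably chromatic in $V^*$, it has no uncountable clique in $W$. We can write $W=V_1[G]$, where $G$ is a $V_1$-generic ultrafilter on a complete Boolean algebra $\mathbb B\in V_1$ whose underlying set is an ordinal less than $\mu$.

Fix a regular $\theta>\mu^+$ for which the set $\mathcal S_\theta$ of Lemma \ref{type} is stationary in $V_1$. If $M\in\mathcal S_\theta$, then $\mathbb B\in M$ and $\mathbb B\subseteq M$. It follows that $M[G]\prec H_\theta^W$ and that $M[G]\cap V_1=M$. Moreover, $\{M[G]:M\in\mathcal S_\theta\}$ is stationary in $\mathcal P_{\mu^+}(H_\theta)$ in $W$. Indeed, any finitary function on $H_\theta^W$ is induced by a function on names lying in $V_1$. If $M$ is closed under the latter, then $M[G]$ is closed under the former, and it includes $\mu$. Since $\theta$ can be taken arbitrarily large, the following lemma finishes the proof.

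\begin{lemma}
If $M\in\mathcal S_\theta$, then $M[G]$ is a $\mu^+$-guessing model in $W$.
\end{lemma}

\begin{proof}
Let $M=M_\pi$, where $\pi\in V_1$ has type $(\bar\mu,\bar\theta)$. Every subset of $\theta$ of size at most $\mu$ in $\ran(\pi)$ is included in some $\pi(a_\delta)$. Each $\pi(a_\delta)$ is an element of $M$, and
\[
M\cap\theta=\bigcup_{\delta<\omega_1}\pi(a_\delta).
\]
Suppose that $x\in W$ is $\mu^+$-approximated but not guessed in $M[G]$. Using a bijection in $M[G]$, we may assume that $x\subseteq\eta$ for some ordinal $\eta\in M$. Fix a $\mathbb B$-name $\dot x\in V_1$ for $x$. For $q\in\mathbb B$, define in $V_1$ a function $f_q:\theta\to\mu$ by
\[
f_q(z)=q\wedge\|\check z\in\dot x\|.
\]
For any $f:\theta\to\mu$, write $f^G=\{z<\theta:f(z)\in G\}$. Then $f_q^G=x$ for every $q\in G$.

\begin{claim}\label{narrow}
For every $\delta$ with $0<\delta<\omega_1$, there are a vertex $(\delta,F_\delta)$ of $\Gamma$ and $p_\delta\in G$ such that $f_q\rest\pi(a_\delta)\in\pi(F_\delta)$ for all $q\leq p_\delta$.
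\end{claim}

\begin{proof}
Let $a=\pi(a_\delta)$. Since $x\cap a\in M[G]$, there are a name $\dot y\in M$ and $p_\delta\in G$ such that $p_\delta\forces\dot x\cap\check a=\dot y$. Work in $V_1$, and let $E$ be the set of all functions on $a$ of the form $z\mapsto q\wedge\|\check z\in\dot y\|$, for $q\in\mathbb B$. Then $E\in M$, and $f_q\rest a\in E$ for all $q\leq p_\delta$.

Choose $n$ with $|E|\leq\kappa^{+n}$, and $K\in\ran(\pi)$ of size less than $\mu$ with $E\in K$. Let $F$ be the union of those members of $K$ which are sets of at most $\kappa^{+n}$ functions from $a$ to $\mu$. Then $E\subseteq F$, $|F|<\mu$ and $F\in\ran(\pi)$. Take $F_\delta=\pi^{-1}(F)$.
\end{proof}

\begin{claim}\label{escape}
For every $\xi<\omega_1$ there is $h(\xi)<\omega_1$ such that $f_q\rest\pi(a_\delta)\notin\pi(Y_\xi)\rest\pi(a_\delta)$ whenever $q\in G$ and $\delta\geq h(\xi)$.
\end{claim}

\begin{proof}
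Let $Y=\pi(Y_\xi)$. We first show that $f^G\cap M\neq x\cap M$ for each $f\in Y$. Choose $\epsilon$ with $\eta\in\pi(a_\epsilon)$. The set
\[
\{f\rest\eta':f\in Y\text{ and }\eta'\in\pi(a_\epsilon)\}
\]
is a subset of $H_\theta^{V_1}$ of size at most $\mu$ which lies in $\ran(\pi)$, so it is included in $M$. Thus $f^G\cap\eta\in M[G]$ for each $f\in Y$. If $f^G\cap M$ were equal to $x\cap M$, this set would guess $x$.

By elementarity, there is $b\in\ran(\pi)$ with $b\subseteq\theta$ and $|b|\leq\mu$ such that, for all $f,f'\in Y$,
\[
\{(f(z),f'(z)):z\in b\}=\{(f(z),f'(z)):z<\theta\}.
\]
Consequently, if $f,f'\in Y$ and $f^G\cap b=(f')^G\cap b$, then $f^G=(f')^G$. So at most one member of the family $\{f^G:f\in Y\}$ agrees with $x$ on $b$. If there is one, it differs from $x$ at some $z\in M\cap\theta$. Choose $h(\xi)$ so that $\pi(a_{h(\xi)})$ includes $b$ and contains $z$, if $z$ is defined. Then for $\delta\geq h(\xi)$ and $f\in Y$, the set $f^G$ differs from $x$ on $\pi(a_\delta)$. Since $f_q^G=x$ for $q\in G$, the claim follows.
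\end{proof}

In $W$, let $D$ be the club of nonzero countable ordinals closed under $h$. Suppose $\delta<\delta'$ are in $D$, and let $q=p_\delta\wedge p_{\delta'}$. By Claim \ref{narrow},
\[
f_q\rest\pi(a_\delta)\in\pi(F_\delta)\cap\big(\pi(F_{\delta'})\rest\pi(a_\delta)\big).
\]
By Claim \ref{escape}, this function is not in $\pi(Y_\xi)\rest\pi(a_\delta)$ for any $\xi<\delta$. Applying the elementarity of $\pi$ for each $\xi<\delta$ separately, we get
\[
F_\delta\cap(F_{\delta'}\rest a_\delta)\nsubseteq Y_\xi\rest a_\delta.
\]
Therefore $\{(\delta,F_\delta):\delta\in D\}$ is an uncountable clique of $\Gamma$ in $W$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{Baumgartner} J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984.

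\bibitem{BMR} J.~E. Baumgartner, J.~Malitz and W.~Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970).

\bibitem{CK} S.~Cox and J.~Krueger, \emph{Indestructible guessing models and the continuum}, Fund. Math. 239 (2017).

\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{CM} J.~Cummings and M.~Magidor, \emph{Martin's Maximum and weak square}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{Fontanella} L.~Fontanella, \emph{The strong tree property at successors of singular cardinals}, J. Symb. Log. 79 (2014).

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127 (1988).

\bibitem{HS} S.~Hachtman and D.~Sinapova, \emph{The super tree property at the successor of a singular}, Israel J. Math. 236 (2020).

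\bibitem{Hamkins} J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003).

\bibitem{HM} Y.~Hayut and M.~Magidor, \emph{Destructibility of the tree property at $\aleph_{\omega+1}$}, J. Symb. Log. 84 (2019); arXiv:1603.05526.

\bibitem{Laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem{Magidor71} M.~Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. 10 (1971).

\bibitem{Magidor82} M.~Magidor, \emph{Reflecting stationary sets}, J. Symb. Log. 47 (1982).

\bibitem{MS} M.~Magidor and S.~Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic 35 (1996).

\bibitem{Mitchell} W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972).

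\bibitem{Neeman} I.~Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symb. Log. 79 (2014).

\bibitem{Sinapova} D.~Sinapova, \emph{The tree property at $\aleph_{\omega+1}$}, J. Symb. Log. 77 (2012).

\bibitem{Viale} M.~Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic 163 (2012).

\bibitem{VW} M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. 228 (2011).

\bibitem{Weiss} C.~Wei\ss, \emph{The combinatorial essence of supercompactness}, Ann. Pure Appl. Logic 163 (2012).

\end{thebibliography}

\end{document}
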